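\documentclass[letterpaper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\zeros}{zeros}

\title{Furstenberg from Kakeya over $\F_q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Furstenberg set lower bound of Kumar and Mon. If $S\subseteq\F_q^n$ has at least $T$ points in some coset of each of a $\delta$ fraction of the subspaces of codimension $k$, we show that
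\[
|S|\ge \frac{\delta T}{4}\cdot q^k\exp\left(-\frac{3(q-1)k}{T}\right),
\]
which is slightly stronger than their bound. Their theorems on linear hashing and on random linear codes follow in a few lines each.

The original proof introduces a polynomial method of multiplicity gaps and combines it with dimension reduction. We need neither. We build from $S$ an ordinary Kakeya set in a larger space, using only the law of large numbers, and apply the classical Kakeya bound, which we also prove.
\end{abstract}

\section{Introduction}

How many points of a fixed set can a random linear map send to one place? Kumar and Mon~\cite{KM} recently answered this question, up to constants, over every fixed finite field. This paper gives a simpler proof of their theorem.

\subsection{List Decoding and Linear Hashing}

For a set $S\subseteq\F_q^n$ of balls and a map $h\colon\F_q^n\to\F_q^k$, the \emph{max load} is
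\[
M(S,h):=\max_{y\in\F_q^k}|S\cap h^{-1}(y)|.
\]
Suppose that $h$ is a random linear map and $|S|=q^k$. For fixed $q$, Alon, Dietzfelbinger, Miltersen, Petrank, and Tardos~\cite{ADMPT} gave a polylogarithmic bound on the expected max load. Jaber, Kumar, and Zuckerman~\cite{JKZ} found the optimal order $\ln|S|/\ln\ln|S|$ for $q=2$, and Kumar and Mon found it for every fixed $q$.

If instead $S$ is a Hamming ball, then $M(S,h)$ is the list size of the random linear code $\ker h$. At distance $\varepsilon$ from capacity, Guruswami, H\aa stad, and Kopparty~\cite{GHK} bounded this by $O(1/\varepsilon)$, with a constant depending on both $q$ and the error rate. Kumar and Mon obtained $O(q/\varepsilon)$ for all error rates.

\subsection{Furstenberg Sets}

Both results of Kumar and Mon come from one geometric estimate.

\begin{definition}[Furstenberg sets]
Call a subspace $V\le\F_q^n$ \emph{$T$-rich} for $S\subseteq\F_q^n$ if one of its cosets contains at least $T$ points of $S$. The set $S$ is \emph{$(\delta,n,r,T)$-Furstenberg} if at least a $\delta$ fraction of the $r$-dimensional subspaces are $T$-rich for it.
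\end{definition}

When $T=q^r$, the cosets lie entirely inside $S$, and $S$ is called a \emph{Kakeya set}. Strong bounds in this case go back to Dvir~\cite{Dvir}, to Dvir, Kopparty, Saraf, and Sudan~\cite{DKSS}, and, for general $r$, to Ellenberg, Oberlin, and Tao~\cite{EOT} and Kopparty, Lev, Saraf, and Sudan~\cite{KLSS}. Smaller values of $T$ were studied in~\cite{EE,DDL,DD}. The applications above need $T$ to be a tiny fraction of $q^r$, and need a bound that depends on the codimension but not on $n$. The main theorem of Kumar and Mon~\cite[Theorem~2.20]{KM} provides one: for $8q\le T\le q^{n-k}$, every $(\delta,n,n-k,T)$-Furstenberg set satisfies
\begin{equation}\label{eq:KM}
|S|\ge\frac{\delta T}{8}\cdot q^k\exp\left(-\frac{8q(k+2\lceil\log_qT\rceil)}{T}\right).
\end{equation}
The version in their introduction allows $T\ge1$ and has $3\log_qT$ in place of $2\lceil\log_qT\rceil$.

\subsection{Our Results}

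The following theorem implies both versions of \eqref{eq:KM}.

\begin{theorem}\label{thm:main}
Let $q$ be a prime power, $n\ge k\ge1$, $0<\delta\le1$, and $T\ge1$. Every $(\delta,n,n-k,T)$-Furstenberg set $S\subseteq\F_q^n$ satisfies
\[
|S|\ge \frac{\delta T}{4}\cdot q^k\exp\left(-\frac{3(q-1)k}{T}\right).
\]
\end{theorem}

The gain in the bound is small, and our contribution is the proof. It is contained in Section~\ref{sec:furst}. Beyond textbook facts it quotes only the multiplicity Schwartz--Zippel lemma, which \cite{KM} also quotes. Table~\ref{tab:compare} compares the two arguments.

\begin{table}[ht]
\centering\small
\caption{Ingredients of the two proofs}\label{tab:compare}
\medskip
\begin{tabular}{lll}
\toprule
\textbf{Task} & \textbf{Kumar and Mon} & \textbf{This paper}\\
\midrule
Restricting to cosets & $r$ variables, a function field, & one univariate polynomial\\
 & and a case for low-rank maps & \\
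Sparse intersections & multiplicity gaps, then & law of large numbers\\
 & optimization of the gap & and a Chernoff bound\\
Independence of $n$ & random projections & automatic\\
Small $\delta$ & random rotations & copies of $S$\\
Expected max load & integrating two tail bounds & obtained directly\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Linear hashing.}
Our argument bounds the expected max load first and the tail second. The hashing theorem of \cite{KM} therefore no longer needs the additional tail bound from \cite{ADMPT}.

\begin{theorem}\label{thm:hash}
Let $n\ge k\ge1$, let $S\subseteq\F_q^n$ have size $q^k$, and let $h\colon\F_q^n\to\F_q^k$ be a uniformly random linear map. Then
\[
\E_h[M(S,h)]\le\frac{2qk}{\ln(qk)}.
\]
If $|S|\ge3$, this is at most $\dfrac{2q}{\ln q}\cdot\dfrac{\ln|S|}{\ln\ln|S|}$.
\end{theorem}

The corresponding bound in \cite{KM} is $10qk/\ln k$ for sufficiently large $k$.

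\paragraph{List decoding.}
Let $H_q$ be the $q$-ary entropy function. A code in $\F_q^n$ is \emph{$(p,L)$-list decodable} if no Hamming ball of radius $pn$ holds more than $L$ codewords.

\begin{theorem}\label{thm:list}
Let $0\le p<1-1/q$ and $0<\varepsilon<1-H_q(p)$, and suppose that $k:=(H_q(p)+\varepsilon)n$ is a positive integer. With probability at least $1-q^{-\varepsilon n/2}$, the kernel of a uniformly random linear map $\F_q^n\to\F_q^k$ is $(p,L)$-list decodable for
\[
L:=\frac{6(q-1)}{\ln q}\left(\frac{H_q(p)}{\varepsilon}+1\right).
\]
\end{theorem}

The list size stated in \cite{KM} is $16q(H_q(p)/\varepsilon+1)$. The saving of $\ln q$ comes only from the choice of parameters, and is also available from their tail bound for large $n$.

\subsection{Related Work}

We know of no proof of \eqref{eq:KM} other than the original one. Lund~\cite{Lund} applies an estimate of Kumar and Mon~\cite[Corollary~2.17]{KM} to two-sided hashing and lattice coverings; Theorem~\ref{thm:main} implies that estimate as well. Lund and Zhang~\cite{LZ} prove stronger Furstenberg bounds in certain ranges with fixed dimensions and small $\delta$.

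Several parts of our argument are borrowed. The Kakeya bound (Lemma~\ref{lem:kakeya}) is that of \cite{KLSS}, in the form for a fraction of directions used by Ordentlich, Regev, and Weiss~\cite[Lemma~2.7]{ORW}, and restated for linear maps. We prove it by the multiplicity method of \cite{DKSS}, after using the field trace to view a coset as a curve. The polynomial method along curves appears in \cite{DW,EOT,DKSS}. The treatment of small $\delta$ is a variant of the random rotations in \cite[Lemma~2.6]{ORW} and \cite{KM}. The translation between Furstenberg sets and hashing comes from \cite{DDL,DD}, and the one between hashing and list decoding from \cite{DLMNRR,KM}.

What we believe to be new is the reduction to Kakeya sets in Proposition~\ref{prop:mean}. It is an instance of the tensor power trick. The closest precedent we know is due to Green and Ruzsa~\cite{GR}, who use high powers to pass between Kakeya-type statements about sets and entropy inequalities, including in positive characteristic.

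\subsection{Proof Overview}

The Kakeya argument needs a set that contains \emph{every} point of a coset, whereas a Furstenberg set contains very few of them. Kumar and Mon respond by changing the polynomial. We change the set.

Fill a large table with independent linear hash functions, with one column for each $a\in\F_q^n$. On input $x$, a cell in column $a$ evaluates its function at $x+a$ and subtracts the label of that function's fullest bin. The resulting table of values is an affine function of $x$, and its linear part is uniformly random.

Now fix any $x$, and look at the columns $a$ with $x+a\in S$. The expected number of zeros per row in these columns is exactly $\E[M(S,h)]$. With enough rows, the average over the rows is close to this expectation for every $x$ at once. So the tables that show about this many zeros in some translate of $S$ form a Kakeya set. A uniformly random table, on the other hand, has on average only $|S|/q^k$ zeros per row in those columns. If the expected max load were much larger than that, the Chernoff bound would make our Kakeya set too small.

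The Kakeya bound loses a factor $\exp(-(q-1)/q^n)$ in density per coordinate, and a row has $kq^n$ coordinates. The loss per row is $\exp(-(q-1)k)$, which explains why $n$ disappears.

\section{Furstenberg Bounds from Kakeya Bounds}\label{sec:furst}

\subsection{Preliminaries}

Throughout, $n,k\ge1$, $U:=\F_q^n$, and $Q:=q^n$. Random linear maps are uniform among all linear maps between the given spaces.

For a nonzero polynomial $P$ in $N$ variables over a field $F$ and a point $a\in F^N$, let $\mult(P,a)$ be the least total degree of a monomial $Z^\beta$ that occurs in $P(a+Z)$.

\begin{lemma}[Multiplicity Schwartz--Zippel, {\cite[Lemma~2.7]{DKSS}}]\label{lem:sz}
If $F$ is a finite field and $P\in F[Y_1,\dots,Y_N]$ is nonzero of degree $d$, then
$\sum_{a\in F^N}\mult(P,a)\le d\,|F|^{N-1}$.
\end{lemma}

\begin{fact}[Chernoff bound]\label{fact:chernoff}
If $B$ is binomial with mean $\nu>0$, then $\Pr[B\ge\tau]\le(e\nu/\tau)^\tau$ for every $\tau>0$.
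\end{fact}

This is trivial for $\tau\le\nu$. Otherwise, take $c=\tau/\nu$ in $\Pr[B\ge\tau]\le c^{-\tau}\E[c^B]\le c^{-\tau}e^{\nu(c-1)}$.

\subsection{The Classical Kakeya Bound}

\begin{lemma}[Kakeya bound, cf.~\cite{KLSS,ORW}]\label{lem:kakeya}
Let $K\subseteq\F_q^N$ and $\rho>0$. Suppose that for at least a $\rho$ fraction of the linear maps $\Phi\colon U\to\F_q^N$, some translate of $\Phi(U)$ lies in $K$. Then
\[
\frac{|K|}{q^N}\ge\left(1+\frac{q-1}{\rho Q}\right)^{-N}\ge\exp\left(-\frac{(q-1)N}{\rho Q}\right).
\]
\end{lemma}

\begin{proof}
Identify $U$ with the field $F:=\F_Q$. Put $D:=Q/q$ and $\Tr(X):=X+X^q+\dots+X^{D}$. The trace form is nondegenerate, and raising to the $q$th power permutes $F$. Hence every $\F_q$-linear map $F\to\F_q^N$ is given by
\[
\Phi_v(X):=\bigl(\Tr(v_1^qX),\dots,\Tr(v_N^qX)\bigr)
\]
for exactly one $v\in F^N$. The $i$th coordinate is a polynomial of degree at most $D$ whose coefficient of $X^D$ is $v_i^Q=v_i$. Call $v$ \emph{good} if a translate of $\Phi_v(F)$ lies in $K$.

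\emph{Interpolation.} Fix an integer $m\ge1$ and let $A:=|K|^{1/N}(m+N)$. Vanishing with multiplicity at least $m$ on $K$ imposes $|K|\binom{m+N-1}{N}\le A^N/N!$ homogeneous linear conditions on a polynomial. There are $\binom{\lfloor A\rfloor+N}{N}>A^N/N!$ monomials of degree at most $A$. So some nonzero $P\in F[Y_1,\dots,Y_N]$ of degree $d\le A$ satisfies all the conditions.

\emph{Choice of a direction.} Let $P_d$ be the homogeneous part of $P$ of degree $d$. At least $\rho Q^N$ vectors are good, so by Lemma~\ref{lem:sz} some good $v$ has
\[
w:=\mult(P_d,v)\le\frac{d}{\rho Q}.
\]
Choose a monomial $Z^\beta$ of degree $w$ that occurs in $P_d(v+Z)$, and choose $b$ so that the curve $\gamma(X):=b+\Phi_v(X)$ maps $F$ into $K$. Let
\[
f(X):=\text{the coefficient of $Z^\beta$ in }P(\gamma(X)+Z).
\]

\emph{Counting roots.} A monomial $Y^\alpha$ contributes $\prod_i\binom{\alpha_i}{\beta_i}\gamma_i(X)^{\alpha_i-\beta_i}$ to this coefficient if $\alpha\ge\beta$ coordinatewise, and nothing otherwise. Thus $\deg f\le(d-w)D$, and the coefficient of $X^{(d-w)D}$ in $f$ equals the coefficient of $Z^\beta$ in $P_d(v+Z)$. In particular, $f\ne0$.

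For $x\in F$, all monomials of $P(\gamma(x)+Z')$ have degree at least $m$. Substitute $Z'=Z+(\gamma(X)-\gamma(x))$. Since $X-x$ divides each coordinate of $\gamma(X)-\gamma(x)$, the polynomial $f$ vanishes at $x$ to order at least $m-w$. Summing over $x\in F$ gives $Q(m-w)\le(d-w)D$. As $Q=qD$, we get
\[
qm\le d+(q-1)w\le|K|^{1/N}(m+N)\left(1+\frac{q-1}{\rho Q}\right).
\]
Divide by $m$ and let $m\to\infty$.
\end{proof}

\subsection{A Kakeya Set of Tables}

We now carry out the reduction from the overview.

\begin{proposition}[Expected max load]\label{prop:mean}
Let $S\subseteq U$, and let $h\colon U\to\F_q^k$ be a random linear map. If $0<\lambda\le\E[M(S,h)]$, then
\[
|S|\ge\frac{\lambda}{e}\cdot q^k\exp\left(-\frac{(q-1)k}{\lambda}\right).
\]
\end{proposition}

\begin{proof}
By continuity we may assume $\lambda<\E[M(S,h)]$. Put $\mu:=|S|/q^k$, and let $R$ be a large integer. A \emph{table} is any function $z\colon[R]\times U\to\F_q^k$, so the tables form a vector space of dimension $N:=RQk$. For $x\in U$, let
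\[
\zeros_x(z):=\bigl|\{(i,s)\in[R]\times S: z(i,s-x)=0\}\bigr|,
\]
and define
\[
K:=\{z:\zeros_x(z)\ge\lambda R\text{ for some }x\in U\}.
\]

\emph{$K$ is small.} For a uniformly random table $z$, each $\zeros_x(z)$ is binomial with mean $\mu R$. Fact~\ref{fact:chernoff} and a union bound over $x$ give
\begin{equation}\label{eq:small}
\frac{|K|}{q^N}\le Q\left(\frac{e\mu}{\lambda}\right)^{\lambda R}.
\end{equation}

\emph{$K$ is Kakeya.} For each linear $g\colon U\to\F_q^k$, fix a bin $y(g)\in\F_q^k$ that receives $M(S,g)$ points of $S$. A random linear map $\Phi$ from $U$ to the space of tables has the form $\Phi(x)(i,a)=h_{i,a}(x)$, where the $h_{i,a}$ are independent copies of $h$. Given $\Phi$, define the table $b$ by $b(i,a):=h_{i,a}(a)-y(h_{i,a})$. By linearity,
\[
(b+\Phi(x))(i,a)=h_{i,a}(x+a)-y(h_{i,a}),
\]
and so
\[
\zeros_x(b+\Phi(x))=\sum_{i=1}^R\ \sum_{s\in S}\mathbf 1\bigl[h_{i,s-x}(s)=y(h_{i,s-x})\bigr].
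\]
For fixed $x$, the $R$ inner sums are independent. They share a distribution that does not depend on $R$ and has mean
\[
\sum_{s\in S}\Pr[h(s)=y(h)]=\E[M(S,h)]>\lambda.
\]
By the weak law of large numbers, $\Pr[b+\Phi(x)\in K]\to1$ as $R\to\infty$. There are only $Q$ choices of $x$, so $\rho_R:=\Pr[b+\Phi(U)\subseteq K]$ also tends to $1$.

Comparing Lemma~\ref{lem:kakeya} with \eqref{eq:small}, and using $N/Q=Rk$, we obtain
\[
Q\left(\frac{e\mu}{\lambda}\right)^{\lambda R}\ge\exp\left(-\frac{(q-1)Rk}{\rho_R}\right).
\]
Raise both sides to the power $1/(\lambda R)$ and let $R\to\infty$. The result is $e\mu/\lambda\ge\exp(-(q-1)k/\lambda)$.
\end{proof}

\subsection{Independent Copies}

Proposition~\ref{prop:mean} does not depend on the dimension of $U$. We can therefore make a rare event common by placing copies of $S$ in separate blocks of coordinates.

\begin{corollary}[Max load tail]\label{cor:tail}
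Let $S\subseteq U$ and $T>0$, and let $h\colon U\to\F_q^k$ be a random linear map. Then
\[
\Pr[M(S,h)\ge T]\le\frac{4|S|}{q^kT}\exp\left(\frac{3(q-1)k}{T}\right).
\]
\end{corollary}

\begin{proof}
Call the probability $\delta$, assume $\delta>0$, and let $J:=\lceil1/(2\delta)\rceil$. Let $S'\subseteq U^J$ be the union of $J$ copies of $S$, one in each direct summand. A random linear map $h'\colon U^J\to\F_q^k$ restricts to independent copies of $h$ on the summands. By inclusion--exclusion and $(J-1)\delta<1/2$,
\[
\E[M(S',h')]\ge T\left(J\delta-\binom J2\delta^2\right)\ge\frac34J\delta T=:\lambda.
\]
Since $J\delta\ge1/2$, we have $\lambda\ge T/3$. Proposition~\ref{prop:mean}, applied to $S'\subseteq U^J$, gives
\[
J|S|\ge|S'|\ge\frac{3J\delta T}{4e}\cdot q^k\exp\left(-\frac{3(q-1)k}{T}\right).
\]
Cancel $J$ and use $e<3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Draw a random linear map $h\colon U\to\F_q^k$, and then a uniformly random $(n-k)$-dimensional subspace $V$ of $\ker h$. The distribution of $V$ is invariant under $\mathrm{GL}(U)$, so it is uniform over all $(n-k)$-dimensional subspaces of $U$. As $h$ is constant on each coset of $V$,
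\begin{equation}\label{eq:dictionary}
\Pr[M(S,h)\ge T]\ge\Pr[V\text{ is $T$-rich for }S]\ge\delta.
\end{equation}
Now apply Corollary~\ref{cor:tail}.
\end{proof}

\section{Max Load of Linear Hashing}

\begin{proof}[Proof of Theorem~\ref{thm:hash}]
Let $\lambda:=\E[M(S,h)]$ and $A:=qk\ge2$. Since $|S|=q^k$, Proposition~\ref{prop:mean} gives $\lambda\ln(\lambda/e)\le A$. Suppose that $\lambda>2A/\ln A$. The inequality $\ln A\le(2/e)\sqrt A$ then gives $\lambda/e>\sqrt A$, so
\[
\lambda\ln(\lambda/e)>\frac{2A}{\ln A}\cdot\frac{\ln A}{2}=A,
\]
a contradiction. For the second form of the bound, use $k=\ln|S|/\ln q$ and $0<\ln\ln|S|=\ln(k\ln q)\le\ln(qk)$.
\end{proof}

The same order of load holds with high probability: Corollary~\ref{cor:tail} gives
\[
\Pr[M(S,h)\ge6A/\ln A]\le A^{-1/2}\ln A.
\]

\section{List Size of Random Linear Codes}

This deduction follows \cite{KM}.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
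Let $h$ be the random map, and let $S$ be the Hamming ball of radius $pn$ about $0$. The standard volume bound gives $|S|\le q^{H_q(p)n}=q^{k-\varepsilon n}$. For any center $c$, subtracting $c$ maps the codewords in $c+S$ injectively into $S\cap h^{-1}(-h(c))$. So $\ker h$ can fail to be $(p,L)$-list decodable only if $M(S,h)>L$. Our choice of $L$ satisfies $L\ge6$ and $3(q-1)k/L=(\varepsilon n\ln q)/2$. By Corollary~\ref{cor:tail}, the failure probability is at most
\[
\frac4L\cdot q^{-\varepsilon n}\cdot q^{\varepsilon n/2}\le q^{-\varepsilon n/2}.\qedhere
\]
\end{proof}

\appendix

\section{The Projection Statement of Kumar and Mon}

Besides \eqref{eq:KM}, the statement of \cite[Theorem~2.20]{KM} records an intermediate step of its proof. Nothing above uses this step. We include a condensed form of their argument so that every assertion of that theorem is covered.

\begin{proposition}
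Let $S$ be $(\delta,n,n-k,T)$-Furstenberg with $T\ge1$, and let $t:=\lceil\log_qT\rceil$. There is a $(\delta/2,k+2t,2t,T)$-Furstenberg set with at most $|S|$ points.
\end{proposition}

\begin{proof}
Let $g\colon U\to\F_q^{k+2t}$ be a random linear map, and fix a subspace $W\le\F_q^{k+2t}$ of dimension $2t$. In coordinates where $W=\{0\}\times\F_q^{2t}$, we have $g=(h,g')$ for independent random linear maps $h\colon U\to\F_q^k$ and $g'\colon U\to\F_q^{2t}$. By \eqref{eq:dictionary}, with probability at least $\delta$ some $\lceil T\rceil\le q^t$ points of $S$ share a value of $h$. Given such an $h$, the map $g'$ is injective on these points with probability at least $1-\binom{q^t}{2}q^{-2t}\ge1/2$. Hence $W$ is $T$-rich for $g(S)$ with probability at least $\delta/2$. Averaging over $W$ shows that $g(S)$ is the required set for some $g$.
\end{proof}

\end{document}
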